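# Robust Adaptive Model Predictive Control with Logarithmic Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adaptive controller is constructed for linear systems with unknown parameters, bounded random disturbances of known distribution, and hard constraints on states and inputs. It combines set membership identification with a min-max predictive control problem whose cost rewards model uncertainty. The constraints hold for every parameter and every admissible disturbance sequence. If the disturbance density is bounded away from zero on its convex support, then for every system in the model class the expected cost of $T$ steps exceeds that of the best constrained controller with knowledge of the model by $O(\log T)$. This holds in any dimension and for any Lipschitz stage cost, without an excitation assumption and without restricting the form of the benchmark controller. Rates for other disturbance distributions are also derived. Examples show that the logarithmic rate is optimal, that a tight disturbance bound is necessary, and that the constant must depend on the system.

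**Keywords:** Constrained control, Adaptive control, Set membership identification, Dual control, Regret

## 1 Introduction

Robust Model Predictive Control (MPC) keeps a margin from the constraints that is large enough for every model considered possible. When constraints are active this margin is paid for at every step, so the loss caused by uncorrected uncertainty grows linearly with time. Adaptive MPC reduces the margin by discarding models that the data contradict [2, 3]. However, the inputs that produce informative data need not be those that control the plant best.

Lu, Cannon and Koksal-Rivet [1] address this conflict by adding a reward for excitation to the cost of a robust tube MPC law. They prove recursive feasibility, and input-to-state stability when the reward is switched off. Extending [6], they also prove that the parameter set converges if the disturbance bound is tight and the regressor is persistently exciting. Later work enforces excitation in closed loop [4] or predicts the effect of the input on future parameter sets [5]. These results leave open how much performance must be given up in order to learn the model safely. The natural measure of this loss is the *regret*: the excess cost over $T$ steps relative to the best controller that knows the model.

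Without constraints and with Gaussian disturbances, the optimal regret for quadratic costs is of order $\sqrt T$ [10]. With robust constraints, Li et al. [12], following Dean et al. [11], obtain $\tilde O(T^{2/3})$ regret against linear controllers. Tranos and Proutiere [13] obtain $O(T^{1/2+\epsilon})$ regret against a tube MPC oracle. Schiffer and Janson [14] obtain $\tilde O(\sqrt T)$ for scalar systems, against truncated linear controllers. Hutchinson et al. [15] obtain $\tilde O(\sqrt T)$ in any dimension against linear controllers, but replace robust constraints by chance constraints. All of these results restrict the benchmark. Saligrama [16] shows that regret can be linear when the constraints allow only a bounded amount of information to be collected.

Set membership identification offers faster rates. Under persistent excitation its error decays essentially as $1/t$ for disturbances such as uniform noise [7, 8]. Xu and Li [9] use it to obtain logarithmic regret in linear contextual bandits, where there are neither dynamics nor safety constraints.

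In this paper the benchmark is the best of *all* causal controllers that know the model and satisfy the constraints. We prove the following.

- One controller satisfies the constraints surely and has regret $O(\log T)$ for every system in the model class, if the disturbance density is bounded below. If the density vanishes like the power $\alpha-1$ of the distance to the boundary, its regret is $O(T^{1-1/\alpha}(\log T)^{1/\alpha})$ (Theorem 12).
- There is a scalar quadratic problem on which every safe controller has regret at least $c\log T$, respectively $cT^{1-1/\alpha}$, at every interior parameter value (Theorem 16).
- The constants depend on the system. For densities bounded below, the best bound that is uniform over the model class is $\sqrt T$, up to a factor $\sqrt{\log T}$ (Theorems 14 and 17).
- If the constraints need only hold with high probability, each system admits $\tilde O(\sqrt T)$ regret whatever the behaviour of the distribution near the boundary (Theorem 15).

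The difficulty is that safety depends on the *largest* prediction error along possible trajectories, whereas learning depends on *typical* prediction errors. We show that along the optimal closed loop these two quantities differ by a finite factor, even if that closed loop is not persistently exciting. A sufficiently large reward for uncertainty therefore offsets the entire cost of robustness. The total reward that can be collected is small, because collecting it shrinks the parameter set.

Several ingredients have precedents. Combining an optimistic cost with pessimistic constraints, and analysing the result by mixing with a strictly feasible policy, comes from safe bandits and constrained Markov decision processes [17, 18]. Volume is used as a potential for set membership estimation in [9]. The decomposition of the state in Lemma 7 is related to interpolation-based control [19].

Our results concern achievable performance. Unlike [12], we assume that the disturbance distribution is known, and we use dynamic programming, with no claim of efficient computation in high dimensions.

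Section 2 states the problem and Section 3 describes the controller. Section 4 proves recursive feasibility and bounds the predicted cost. Section 5 establishes the regret bounds and parameter convergence, and Section 6 gives the lower bounds.

*Notation:* $\|\cdot\|$ is the Euclidean or induced norm, $\|a\|_P^2=a^\top Pa$, $\mathcal B$ is the unit ball and $\oplus$ is Minkowski addition. The symbols $C$ and $c$ denote positive constants that may change from line to line. Unless indicated, they depend only on data known to the controller, and not on the true parameter or on $T$. We take $T\ge3$ throughout.

## 2 Problem formulation and preliminaries

We consider the system
$$x_{t+1}=A(\theta^*)x_t+B(\theta^*)u_t+w_t=G(\theta^*)z_t+w_t, \tag{2.1}$$
where $x_t\in\mathbb R^{n_x}$ is measured, $u_t\in\mathbb R^{n_u}$, $z_t=(x_t,u_t)$ and $G=[A\ \ B]$. The constraint is $z_t\in\mathcal Z$ for all $t$, and the stage cost is $\ell(z_t)$. Let $\mathcal F_t$ be the $\sigma$-algebra generated by $z_0,\dots,z_t$.

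**Assumption 1 (Additive disturbance).** The $w_t$ are independent with a known common law $\nu$. The convex hull $\mathcal W$ of the support of $\nu$ is compact and has non-empty interior.

**Assumption 2 (Parameter uncertainty).** $G$ is a known affine function. The parameter $\theta^*$ belongs to a known compact convex set $\Theta_0\subset\mathbb R^p$ with non-empty interior.

**Assumption 3 (Constraints and cost).** $\mathcal Z$ is compact and convex. The function $\ell$ is Lipschitz on $\mathcal Z$, with constant $L_\ell$ and extreme values $\ell_{\min},\ell_{\max}$. It need not be convex.

**Assumption 4 (Strict robust feasibility).** There are a known compact convex set $\mathcal X_f\ni x_0$, a Borel feedback $u_f$ and $\eta>0$ with the following property. For all $x\in\mathcal X_f$, $\|v\|\le\eta$ and $\theta\in\Theta_0$, the point $z=(x,u_f(x)+v)$ satisfies
$$z\in\mathcal Z,\qquad G(\theta)z+(\mathcal W\oplus\eta\mathcal B)\subseteq\mathcal X_f .$$

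Assumption 4 is a strict form of the usual terminal condition. In the setting of [1], suppose that the constraints hold strictly on the terminal set $\mathcal X_N$ under $u=Kx$, and let $\mathcal X$ be the contractive polytope. Then $\mathcal X_N\oplus s\mathcal X$ has the stated property for small $s$ and $\eta$.

We fix $H\ge1$ that bounds $\|z\|$, $\|z-z'\|$ and $\|G(\theta)z-G(\theta')z'\|$ for all $z,z'\in\mathcal Z$ and $\theta,\theta'\in\Theta_0$.

A causal, possibly randomized, controller is *safe* if $z_t\in\mathcal Z$ for all $t$, all $\theta^*\in\Theta_0$, all disturbance sequences in $\mathcal W$ and all outcomes of its randomization. Its regret is
$$\operatorname{Reg}_T(\theta^*)=\mathbb E\sum_{t=0}^{T-1}\ell(z_t)-J_T^*(\theta^*). \tag{2.2}$$
Here $J_T^*(\theta^*)$ is the infimum of the expected cost over all causal controllers that know $\theta^*$ and keep $z_t\in\mathcal Z$ almost surely for $t<T$.

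The speed of learning is governed by the probability that a prediction error is detected.

**Lemma 1.** There are $\kappa\in(0,1]$ and $p_w:(0,1]\to(0,\tfrac12]$, with $p_w(\epsilon)/\epsilon$ non-decreasing, such that
$$\Pr\{\operatorname{dist}(w+v,\mathcal W)>\kappa\epsilon\}\ge p_w(\epsilon)\quad\text{whenever }\|v\|\ge\epsilon. \tag{2.3}$$
If $\nu$ has a density of at least $c\operatorname{dist}(w,\partial\mathcal W)^{\alpha-1}$ on $\mathcal W$, with $\alpha\ge1$, then one can take $p_w(\epsilon)=c'\epsilon^\alpha$.

*Proof.* For a unit vector $e$, the probability that $e^\top w>\max_{w'\in\mathcal W}e^\top w'-\epsilon/2$ is positive and lower semicontinuous in $e$. Its minimum $q(\epsilon)$ over $e$ is therefore positive, and it is non-decreasing in $\epsilon$. Taking $e=v/\|v\|$ proves (2.3) with $\kappa=1/2$ and $p_w(\epsilon)=\epsilon q(\epsilon)/2$.

For the second claim it suffices to take $\|v\|=\epsilon$, since $s\mapsto\operatorname{dist}(w+sv,\mathcal W)$ is convex and vanishes at $0$. Consider the chords of $\mathcal W$ parallel to $v$ that pass near the centre of an inscribed ball. They show that $\{w\in\mathcal W:w+v\notin\mathcal W\}$ has volume at least $c\epsilon$. Remove from this set the points for which $w$ or $w+v$ is within $\kappa\epsilon$ of $\partial\mathcal W$. They have volume at most $C\kappa\epsilon$. For small $\kappa$, a set of volume $c\epsilon/2$ remains, on which the density is at least $c(\kappa\epsilon)^{\alpha-1}$. ∎

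We fix such a pair $(\kappa,p_w)$ and define
$$\mathcal E(T)=\inf_{1/T\le\epsilon\le1}\ \epsilon\Big(T+\frac{\log T}{p_w(\epsilon)}\Big). \tag{2.4}$$
Then $\mathcal E(T)\ge2\log T$ and $\mathcal E(T)=o(T)$. If $p_w(\epsilon)=c\epsilon^\alpha$, the choice $\epsilon=(\log T/T)^{1/\alpha}$ gives
$$\mathcal E(T)\le C\,T^{1-1/\alpha}(\log T)^{1/\alpha}. \tag{2.5}$$
The case $\alpha=1$ includes uniform and truncated Gaussian laws on any convex body.

Long-run performance is described by occupation measures [21]. A probability measure $\mu$ on $\mathcal Z$ is *invariant for $\theta$* if its $x$-marginal is the law of $G(\theta)z+w$, where $z\sim\mu$ and $w\sim\nu$ are independent. Such a $\mu$ is the law of every $z_t$ under a randomized feedback with a random initial state. Conversely, if a controller keeps $z_t\in\mathcal Z$ forever, every weak limit of the time-averaged laws of $z_t$ is invariant.

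The invariant measures thus form a non-empty, convex, weakly compact set. Write $\lambda(\mu)=\int\ell\,d\mu$, let $\lambda^*(\theta)$ be its minimum over this set, and call the minimizers *optimal*.

Let $\Gamma(\mu)$ be the least $\Gamma\ge1$ such that
$$\max_{z\in\operatorname{supp}\mu}|a^\top z|\le\Gamma\int|a^\top z|\,d\mu\quad\text{for all }a. \tag{2.6}$$
This number is always finite, because the maximum and the integral are seminorms in $a$ with the same null space. The support of $\mu$ may lie in a proper subspace, as it does under linear feedback. Finally, let $M(\theta)$ be the least integer $M$ such that some optimal measure for $\theta$ has $\Gamma(\mu)\le M$.

## 3 Adaptive robust MPC

### 3.1 Set-based parameter estimation

We use the set of unfalsified parameters,
$$\Theta_{t+1}=\Theta_t\cap\{\theta:x_{t+1}-G(\theta)z_t\in\mathcal W\}. \tag{3.1}$$
These sets are compact, convex and nested, and they contain $\theta^*$. For a non-empty compact convex $\Theta\subseteq\Theta_0$, define
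$$\omega_\Theta(z)=\frac1{4p}\max_{\theta,\theta'\in\Theta}\|(G(\theta)-G(\theta'))z\|,\qquad \Omega(\Theta)=\max_{\|z\|\le1}\omega_\Theta(z). \tag{3.2}$$
The function $\omega_\Theta$ is a seminorm with Lipschitz constant $\Omega(\Theta)$. In particular, for each $z^0$ there is a vector $a$ with
$$a^\top z^0=\omega_\Theta(z^0),\qquad|a^\top z|\le\omega_\Theta(z)\quad\text{for all }z. \tag{3.3}$$

The *probing input* at $x\in\mathcal X_f$ is $u_f(x)+v$, where $v$ is drawn uniformly from $\eta\mathcal B$.

**Lemma 2 (Probing).** Let $m+\mathcal W\subseteq\mathcal X_f$, let $x=m+w$ with $w\sim\nu$, and let $z$ consist of $x$ and its probing input. Then $\mathbb E|a^\top z|\ge c\|a\|$ for all $a$. Moreover, there is $c_1\in(0,1]$ such that for all $\Theta$ and $m$,
$$\Pr\big\{\min\{\omega_\Theta(z),1\}\ge c_1\Omega(\Theta)\big\}\ge c_1 .$$

*Proof.* Write $a=(a_x,a_u)$ and $\beta=a_x^\top x+a_u^\top u_f(x)$. Since $v$ is symmetric and $|a_x^\top x|\le|\beta|+H\|a_u\|$,
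$$\mathbb E_v|a^\top z|\ge\max\{|\beta|,\mathbb E|a_u^\top v|\}\ge c\big(|a_x^\top x|+\|a_u\|\big).$$
If $w'$ is an independent copy of $w$, then $\mathbb E|a_x^\top x|\ge\frac12\mathbb E|a_x^\top(w-w')|\ge c\|a_x\|$, because no hyperplane carries $\nu$. This proves the first claim.

Since $|a^\top z|\le H\|a\|$, it follows that $|a^\top z|\ge c\|a\|/2$ with probability at least $c/(2H)$. Choose $a$ in (3.3) with $\|a\|=\Omega(\Theta)$, and note that $\Omega(\Theta)\le\Omega(\Theta_0)$. ∎

### 3.2 Robust prediction

Given $\Theta$, a horizon $N$ and a continuous stage cost $g$, problem $\mathcal P(\Theta,N,g)$ is the following min-max feedback problem (compare [20]). Set $V_N=0$ on $\mathcal X_f$ and $V_N=+\infty$ elsewhere, and define
$$V_k(x)=\min_{u:\ z=(x,u)\in\mathcal Z}\Big\{g(z)+\sup_{\theta\in\Theta}\mathbb E\,V_{k+1}\big(G(\theta)z+w\big)\Big\},\quad 0\le k<N. \tag{3.4}$$
The parameter set is held fixed during prediction, so the state of this dynamic program is $x$ alone.

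**Lemma 3.** Each $V_k$ is lower semicontinuous, and is bounded on its domain $\mathcal X_k$, which is compact, convex and contains $\mathcal X_f$. Suppose that $\theta^*\in\Theta$ and that the minimizing feedback laws are applied from $x\in\mathcal X_f$. Then for all disturbances in $\mathcal W$ the constraints hold and the final state is in $\mathcal X_f$. The expected total of $g$ is at most $V_0(x)$.

*Proof.* We use backward induction. Lower semicontinuity is preserved by expectation (Fatou's lemma), by suprema, and by minimization over a compact set. The minimum is therefore attained.

Since $\mathcal X_{k+1}$ is closed and convex, $\mathbb EV_{k+1}(m+w)$ is finite exactly when $m+\mathcal W\subseteq\mathcal X_{k+1}$. Hence $\mathcal X_k$ is the projection of the compact convex set
$$\{z\in\mathcal Z:G(\theta)z+\mathcal W\subseteq\mathcal X_{k+1}\ \ \forall\theta\in\Theta\}.$$
It contains $\mathcal X_f$ by Assumption 4, and the minimizing input keeps the next state in $\mathcal X_{k+1}$. Taking $\theta=\theta^*$ in (3.4) gives the cost bound. ∎

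### 3.3 Objective function

For a *resolution* $r\in\{1,\frac12,\frac14,\dots\}$, define a horizon and a reward by
$$N(r)=\lceil1/p_w(r)\rceil,\qquad b_{\Theta,r}(z)=\min\{\omega_\Theta(z),r\}. \tag{3.5}$$
The horizon is about the time needed to detect a prediction error of size $r$. Note that $rN(r)\ge2$, and write $N_1=N(1)\ge2$.

At time $t$ the permitted resolutions are
$$\mathcal R_t=\{r:N(r)\le t+N_1\}=\{1,\tfrac12,\dots,\underline r_t\}.$$
For a weight $\gamma\geq 0$, let $V^r(x)$ be the value $V_0(x)$ of $\mathcal P(\Theta,N(r),\ell-\gamma b_{\Theta,r})$.

### 3.4 Proposed algorithm

**Offline:**

1. Fix the constants $c_1$ of Lemma 2 and $C_0$ of Proposition 9. Both depend only on known data.
2. Put $\varphi(d)=\log(e/d)/p_w(c_1d)$. Let $d_t$ be the smallest $d\in\{1,\frac12,\dots\}$ with $\varphi(d)\le\varphi(1)\log(t+3)$. This sequence is non-increasing and tends to zero.

**Online:** Set $t_0=0$. For episodes $i=0,1,2,\dots$, with $\Theta=\Theta_{t_i}$:

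1. *Probing episode.* If $\Omega(\Theta)>d_{t_i}$, set $r_i=1$ and apply the probing input for $N_1$ steps.
2. *Planning episode.* Otherwise use the weight $\gamma_i=C_0\min_{\theta\in\Theta}M(\theta)$. Choose $r_i\in\mathcal R_{t_i}$ to minimize $V^r(x_{t_i})/N(r)$, and apply the corresponding feedback laws for $N(r_i)$ steps.
3. Set $N_i=N(r_i)$ and $t_{i+1}=t_i+N_i$, and update the parameter set by (3.1).

For $t_i\le t<t_{i+1}$ we write $b_t=b_{\Theta_{t_i},r_i}(z_t)$.

**Remark 4.** The probing episodes and the function $M$ serve only to tune the weight. The *fixed-weight controller* omits both, and plans in every episode with a given $\gamma$.

**Remark 5.** The argument of Lemma 3 shows that $V_k$ is jointly lower semicontinuous in $(x,\Theta)$, with the Hausdorff metric on $\Theta$. A lower semicontinuous function minimized over a compact set admits a Borel minimizer [22, Prop. 7.33]. Together with Corollary 8(ii), this allows all choices to be made measurably.

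## 4 Recursive feasibility and predicted performance

### 4.1 Recursive feasibility

**Proposition 6 (Recursive feasibility).** The proposed algorithm and the fixed-weight controller are well defined at all times and are safe.

*Proof.* We have $\theta^*\in\Theta_t$ for all $t$, and $x_0\in\mathcal X_f$. An episode that starts in $\mathcal X_f$ satisfies the constraints and ends in $\mathcal X_f$. This follows from Assumption 4 for probing episodes and from Lemma 3 for planning episodes. ∎

### 4.2 Comparison with a controller that knows the model

The next lemma shows that the cost of robustness depends only on the model error along the trajectories of the benchmark. Uncertainty in other directions may be large. No regularity of the benchmark controller is needed.

**Lemma 7 (Comparison).** Let $\theta^*\in\Theta$, let $\mathcal Y\subseteq\mathcal Z$ be compact, and let $g$ be $L$-Lipschitz on $\mathcal Z$. Suppose that
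$$\delta:=\max_{z\in\mathcal Y,\ \theta\in\Theta}\|(G(\theta)-G(\theta^*))z\|\le\eta/2 .$$
Let $z_0^\circ,\dots,z_{N-1}^\circ$ be generated from (2.1) by any causal controller, from any initial distribution, with $z_k^\circ\in\mathcal Y$ almost surely. Then the value of $\mathcal P(\Theta,N,g)$ satisfies
$$V_0(x)\le\mathbb E\sum_{k=0}^{N-1}g(z_k^\circ)+CL(1+N\delta)\qquad\text{for all }x\in\mathcal X_f. \tag{4.1}$$

*Proof.* Define the known-model value functions by $U_N\equiv0$ and
$$U_k(y)=\min_{u:\ z=(y,u)\in\mathcal Y}\big\{g(z)+\mathbb E\,U_{k+1}(G(\theta^*)z+w)\big\}.$$
They are lower semicontinuous, possibly infinite, and satisfy $\inf_yU_0(y)\le\mathbb E\sum_kg(z_k^\circ)$.

Put $\varrho=(1+\eta/(2H))^{-1}$ and $s_k=\max\{2\delta/\eta,\varrho^k,\varrho^{N-k}\}$. Then $0<s_k\le1$, $s_0=s_N=1$ and $\varrho\le s_k/s_{k+1}\le1/\varrho$. Consequently
$$H|s_{k+1}-s_k|+\delta\le\eta s_{k+1},\qquad\sum_{k<N}s_k\le C(1+N\delta). \tag{4.2}$$
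We claim that for all $y\in\mathbb R^{n_x}$ and $x'\in\mathcal X_f$,
$$V_k\big((1-s_k)y+s_kx'\big)\le U_k(y)+LH\sum_{j=k}^{N-1}s_j. \tag{4.3}$$

For $k=N$ both sides vanish. Assume (4.3) for $k+1$, write $s=s_k$ and $s'=s_{k+1}$, and suppose that $U_k(y)<\infty$. Let $z^1\in\mathcal Y$ attain $U_k(y)$, and put
$$z^2=(x',u_f(x')),\qquad z=(1-s)z^1+sz^2 .$$
Then $z\in\mathcal Z$ and $g(z)\le g(z^1)+LHs$.

For $\theta\in\Theta$ and $w\in\mathcal W$, define
$$y^+=G(\theta^*)z^1+w,\qquad y'=G(\theta)z^2+w,\qquad e=(G(\theta)-G(\theta^*))z^1 .$$
By linearity,
$$G(\theta)z+w=(1-s')y^++s'x'',\qquad x''=y'+\frac{(s'-s)(y^+-y')+(1-s)e}{s'} .$$
We have $\|y^+-y'\|\le H$ and $\|e\|\le\delta$, so (4.2) gives $\|x''-y'\|\le\eta$. Assumption 4 then gives $x''\in\mathcal X_f$. By the induction hypothesis,
$$V_{k+1}(G(\theta)z+w)\le U_{k+1}(y^+)+LH\sum_{j=k+1}^{N-1}s_j .$$
The right side does not depend on $\theta$. Taking the expectation over $w$ and the supremum over $\theta$ proves (4.3). The case $k=0$, in which $s_0=1$ and $y$ is arbitrary, gives (4.1). ∎

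**Corollary 8.**

(i) From any initial state, a causal controller that satisfies the constraints almost surely for $N$ steps has expected cost at least $N\lambda^*(\theta^*)-C$. In particular, $J_T^*(\theta^*)\ge T\lambda^*(\theta^*)-C$.

(ii) For each integer $j$, the set $\{\theta\in\Theta_0:M(\theta)\le j\}$ is closed.

*Proof.* Apply the solution of $\mathcal P(\Theta,N,\ell)$ repeatedly to the system with parameter $\theta'\in\Theta$, and pass to an invariant measure. By Lemma 3,
$$N\lambda^*(\theta')\le\sup_{x\in\mathcal X_f}V_0(x). \tag{4.4}$$
Lemma 7 with $\Theta=\{\theta^*\}$ and $\mathcal Y=\mathcal Z$ now gives (i).

For (ii), let $\Theta$ be the segment between nearby points $\theta$ and $\theta'$. Apply Lemma 7 with $\theta$ in the role of $\theta^*$, to the stationary process of an optimal measure. Using (4.4) and letting $N\to\infty$ gives $\lambda^*(\theta')\le\lambda^*(\theta)+C\|\theta-\theta'\|$. Thus $\lambda^*$ is continuous.

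Now let $\theta_n\to\theta$, with optimal measures $\mu_n$ satisfying $\Gamma(\mu_n)\le j$. Along a subsequence, $\mu_n$ converges weakly to a measure $\mu$. This measure is invariant for $\theta$, and it is optimal by continuity of $\lambda^*$. Each point of $\operatorname{supp}\mu$ is a limit of points of $\operatorname{supp}\mu_n$, so (2.6) passes to the limit and $\Gamma(\mu)\le j$. ∎

### 4.3 Optimism of the predicted cost

**Proposition 9 (Optimism).** There is $C_0\ge1$ with the following property. Let $\theta^*\in\Theta$, let $\mu$ be invariant for $\theta^*$, and let $\gamma\ge C_0\Gamma(\mu)$. Then for all $t$ and all $x\in\mathcal X_f$,
$$\min_{r\in\mathcal R_t}\frac{V^r(x)}{N(r)}\le\lambda(\mu)+C\,\underline r_t. \tag{4.5}$$

*Proof.* Write $\Gamma=\Gamma(\mu)$ and $\Omega=\Omega(\Theta)$. We choose a small constant $c_2$ first and $C_0$ afterwards.

*Case 1: $\Omega\le c_2/\Gamma$.* Put $\mathcal Y=\operatorname{supp}\mu$ and $\bar\omega=\max_{\mathcal Y}\omega_\Theta\le H\Omega$. For small $c_2$ we have $\bar\omega\le1$ and $\delta\le4p\bar\omega\le\eta/2$. Let $r$ be the smallest element of $\mathcal R_t$ with $r\ge\bar\omega$, and let $N=N(r)$.

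On $\mathcal Y$ the reward $b=b_{\Theta,r}$ equals $\omega_\Theta$. Applying (3.3) at a maximizer of $\omega_\Theta$ on $\mathcal Y$, and then (2.6), gives
$$\int b\,d\mu\ge\bar\omega/\Gamma .$$
For $\gamma'\in[0,\gamma]$, replacing $\gamma$ by $\gamma'$ can only increase $V^r$. The cost $\ell-\gamma'b$ has Lipschitz constant $L_\ell+\gamma'\Omega$. Also $1+N\delta\le CNr$, since $Nr\ge2$. Lemma 7, applied to the stationary process of $\mu$, therefore gives
$$\frac{V^r(x)}N\le\lambda(\mu)-\frac{\gamma'\bar\omega}\Gamma+C_2(L_\ell+\gamma'\Omega)\,r, \tag{4.6}$$
where $C_2$ does not depend on $c_2$.

If $r=\underline r_t$, take $\gamma'=0$ to obtain (4.5). Otherwise $\bar\omega>r/2$, and we take $\gamma'=\gamma$. With $c_2\le1/(4C_2)$, the right side of (4.6) is at most
$$\lambda(\mu)+\Big(C_2L_\ell-\frac{\gamma}{4\Gamma}\Big)r .$$
This is at most $\lambda(\mu)$ when $C_0\ge4C_2L_\ell$.

*Case 2: $\Omega>c_2/\Gamma$.* Take $r=1$, and bound each minimum in (3.4) by its average over the probing input. The state then stays in $\mathcal X_f$. By Lemma 2, the expected reward at the second step is at least $c_1^2\Omega$, for every choice of $\theta$ at the first step. Hence
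$$V^1(x)\le N_1\ell_{\max}-\gamma c_1^2\Omega\le N_1\ell_{\max}-C_0c_1^2c_2 .$$
For large $C_0$ this is at most $N_1\ell_{\min}\le N_1\lambda(\mu)$. ∎

## 5 Regret and convergence of the parameter set

### 5.1 The total reward

The following bound holds for any inputs that satisfy the constraints. No excitation is required.

**Lemma 10.** For every $\epsilon\in(0,1]$,
$$\mathbb E\sum_{t:\ b_t\ge\epsilon}p_w(b_t)\le5p\log\frac H{\kappa\epsilon}. \tag{5.1}$$

*Proof.* Consider the enlarged sets
$$\tilde\Theta_t=\{\theta\in\Theta_0:\operatorname{dist}(x_{j+1}-G(\theta)z_j,\mathcal W)\le\kappa\epsilon\ \text{ for all }j<t\}.$$
They are convex and nested. They contain $\Theta_t$, and they also contain $\theta^*+(\kappa\epsilon/H)(\Theta_0-\theta^*)$. Therefore
$$\log\frac{\operatorname{vol}\Theta_0}{\operatorname{vol}\tilde\Theta_t}\le p\log\frac H{\kappa\epsilon}. \tag{5.2}$$

Put $q_t=p_w(b_t)$ if $b_t\ge\epsilon$, and $q_t=0$ otherwise. Fix an episode $i$, condition on $\mathcal F_{t_i}$, and write $S=\tilde\Theta_{t_i}$ and $S^+=\tilde\Theta_{t_{i+1}}$. Sums below run over this episode. The cap in (3.5) ensures that
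$$\sum_tq_t\le N_i\,p_w(r_i)\le3/2 .$$
For $\theta\in S$, put $h_t(\theta)=q_t$ if $\|(G(\theta)-G(\theta^*))z_t\|\ge b_t$, and $h_t(\theta)=0$ otherwise.

*The average of $h_t$ over $S$ is at least $q_t/2$.* We may suppose that $b_t>0$. Since $S\supseteq\Theta_{t_i}$, there is a unit vector $e$ for which the affine function
$$f(\theta)=e^\top(G(\theta)-G(\theta^*))z_t$$
has a range on $S$ of length $L\ge4p\,b_t$. The set $S$ contains the two cones that join any level set of $f$ in $S$ to a maximizer and a minimizer of $f$. Comparing volumes shows that the density of $f$ under the uniform law on $S$ is at most $p/L$. Thus $|f|<b_t$ on a fraction at most $2b_tp/L\le1/2$ of $S$.

*Each $\theta\in S$ satisfies $\mathbb E\sum_th_t(\theta)\le\frac52\Pr\{\theta\notin S^+\}$.* Let $\tau$ be the first step of the episode with $\theta\notin\tilde\Theta_{\tau+1}$, and let $\tau=\infty$ if there is none. The residual of $\theta$ at step $t$ is $w_t+(G(\theta^*)-G(\theta))z_t$. By (2.3), $\Pr\{\tau=t\mid\mathcal F_t\}\ge h_t(\theta)$ on $\{\tau\ge t\}$. Hence
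$$\mathbb E\sum_{t\le\tau}h_t(\theta)\le\Pr\{\tau<\infty\},\qquad\mathbb E\sum_{t>\tau}h_t(\theta)\le\tfrac32\Pr\{\tau<\infty\}.$$

Averaging over $\theta\in S$ gives
$$\mathbb E\sum_tq_t\le5\,\mathbb E\Big[1-\frac{\operatorname{vol}S^+}{\operatorname{vol}S}\Big]\le5\,\mathbb E\log\frac{\operatorname{vol}S}{\operatorname{vol}S^+}.$$
Summing over episodes and using (5.2) proves (5.1). ∎

### 5.2 Regret of the proposed algorithm

In this section $\lambda^*=\lambda^*(\theta^*)$.

**Proposition 11.** Let $\mu$ be invariant for $\theta^*$, and let $\bar\gamma\ge1$. Call an episode *optimistic* if it is a planning episode whose weight lies in $[C_0\Gamma(\mu),\bar\gamma]$. Let $L_T$ be the total length of the other episodes that begin before $T$. Then
$$\operatorname{Reg}_T(\theta^*)\le C\big(\bar\gamma\,\mathcal E(T)+T(\lambda(\mu)-\lambda^*)+\mathbb EL_T\big).$$

*Proof.* Let $T'$ be the end of the last episode that begins before $T$, so that $T\le T'\le2T+N_1$. The type and length of an episode are known when it starts. For an optimistic episode, Lemma 3 and Proposition 9 give
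$$\mathbb E\Big[\sum_{t=t_i}^{t_{i+1}-1}\big(\ell(z_t)-\gamma_ib_t\big)\,\Big|\,\mathcal F_{t_i}\Big]\le N_i\big(\lambda(\mu)+C\underline r_{t_i}\big).$$
Every other step costs at most $\ell_{\max}$.

Since $T'$ is known at time $T$, Corollary 8(i) shows that steps $T,\dots,T'-1$ have expected cost at least $\lambda^*\mathbb E(T'-T)-C$. The same corollary bounds $J_T^*$ from below. Therefore
$$\operatorname{Reg}_T\le\bar\gamma\,\mathbb E\sum_{t<T'}b_t+C\,\mathbb E\sum_{t_i<T}N_i\underline r_{t_i}+C\big(1+T(\lambda(\mu)-\lambda^*)+\mathbb EL_T\big). \tag{5.3}$$

Fix $\epsilon\in[1/T,1]$. If $b_t\ge\epsilon$, then $b_t\le\epsilon\,p_w(b_t)/p_w(\epsilon)$. Lemma 10 thus gives
$$\mathbb E\sum_{t<T'}b_t\le C\epsilon\Big(T+\frac{\log T}{p_w(\epsilon)}\Big).$$

Next suppose that $\underline r_t>2\epsilon$. The resolution $r=\underline r_t/2$ is not in $\mathcal R_t$, so $p_w(r)\le1/(t+1)$, while $r/p_w(r)\le\epsilon/p_w(\epsilon)$. In all cases, therefore,
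$$\underline r_t\le2\epsilon+\frac{2\epsilon}{(t+1)p_w(\epsilon)}.$$
Since $N_i/(t_i+1)\le N_1$, we have $N_i/(t_i+1)\le C\log\frac{t_{i+1}+1}{t_i+1}$. These logarithms telescope, and
$$\sum_{t_i<T}N_i\underline r_{t_i}\le C\epsilon\Big(T+\frac{\log T}{p_w(\epsilon)}\Big). \tag{5.4}$$
Substituting both bounds in (5.3) and minimizing over $\epsilon$ completes the proof. ∎

**Theorem 12.** Under Assumptions 1–4 the proposed algorithm is safe. For every $\theta^*\in\Theta_0$ there is a finite $t^*=t^*(\theta^*)$ such that, for all $T\geq3$,
$$\operatorname{Reg}_T(\theta^*)\le C\big(M(\theta^*)\,\mathcal E(T)+t^*\big). \tag{5.5}$$
In particular, the regret is always $o(T)$. With $p_w$ chosen as in Lemma 1, it is $O(\log T)$ if $\nu$ has a density bounded away from zero on $\mathcal W$. It is $O(T^{1-1/\alpha}(\log T)^{1/\alpha})$ if the density is at least $c\operatorname{dist}(w,\partial\mathcal W)^{\alpha-1}$ with $\alpha\geq 1$.

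*Proof.* Safety is Proposition 6. Let $M^*=M(\theta^*)$, and let $\mu$ be an optimal measure with $\Gamma(\mu)\le M^*$.

By Corollary 8(ii), the set $\{\theta\in\Theta_0:M(\theta)<M^*\}$ is compact. Since $M(\theta)$ depends only on $G(\theta)$, there is $\rho^*>0$ such that $\|G(\theta)-G(\theta^*)\|\ge\rho^*$ on this set. Let $t^*$ be the first time with $4p\,d_{t^*}<\rho^*$.

In a planning episode with $t_i\ge t^*$, every $\theta\in\Theta_{t_i}$ satisfies
$$\|G(\theta)-G(\theta^*)\|\le4p\,\Omega(\Theta_{t_i})<\rho^* .$$
Hence $\gamma_i=C_0M^*$, and the episode is optimistic with $\bar\gamma=C_0M^*$. Episodes that begin before $t^*$ have total length at most $2t^*+N_1$.

It remains to bound the number $n_T$ of probing episodes that begin before $T$. Each has $\Omega(\Theta_{t_i})>d_T$. By Lemma 2, its second step has $b_t\ge c_1d_T$ with conditional probability at least $c_1$. Lemma 10 with $\epsilon=c_1d_T$ gives
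$$\mathbb E\,n_T\le\frac{5p\log\big(H/(\kappa c_1d_T)\big)}{c_1\,p_w(c_1d_T)}\le C\varphi(d_T)\le C\log T. \tag{5.6}$$
Thus $\mathbb EL_T\le C(t^*+\log T)$. Proposition 11 gives (5.5), and the stated rates follow from (2.5). ∎

**Corollary 13.** Under the proposed algorithm, $\Omega(\Theta_t)\to0$ with probability 1. If $G$ is injective, then $\Theta_t$ converges to $\{\theta^*\}$ with probability 1.

*Proof.* The sequence $\Omega(\Theta_t)$ is non-increasing. Suppose that it stays above some $d>0$ on an event of positive probability. On this event every episode that begins after $d_t$ falls below $d$ is a probing episode. Then $\mathbb En_T$ grows linearly, which contradicts (5.6). ∎

### 5.3 Fixed weight and uniform bounds

**Theorem 14.** For every $\theta^*\in\Theta_0$, the fixed-weight controller with $\gamma\ge1$ satisfies
$$\operatorname{Reg}_T(\theta^*)\le C\big(\gamma\,\mathcal E(T)+T/\gamma\big).$$
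The term $T/\gamma$ can be omitted if $\gamma\ge C_0M(\theta^*)$. For densities bounded away from zero on $\mathcal W$, the choice $\gamma=\sqrt{T/\log T}$ gives regret at most $C\sqrt{T\log T}$, uniformly in $\theta^*$.

*Proof.* If $\gamma\ge C_0M(\theta^*)$, apply Proposition 11 to an optimal measure $\mu^*$ with $\Gamma(\mu^*)\le M(\theta^*)$. In this case $L_T=0$.

In general, let $\mu_e$ be an invariant measure obtained by applying the probing input forever. By Lemma 2, $\int|a^\top z|\,d\mu_e\ge c\|a\|$. For $s\in(0,1]$, the invariant measure $\mu=(1-s)\mu^*+s\mu_e$ satisfies
$$\Gamma(\mu)\le\frac H{cs},\qquad\lambda(\mu)\le\lambda^*+Cs .$$
Take $s=C_0H/(c\gamma)$ and apply Proposition 11. If this value exceeds 1, then $\gamma$ is bounded by a constant, and the claim follows from $\operatorname{Reg}_T\le CT$. ∎

### 5.4 Constraints that hold with high probability

If disturbances rarely approach $\partial\mathcal W$, statistical confidence sets shrink faster than (3.1). Define the regressor $D_t$ by $D_t(\theta-\theta')=(G(\theta)-G(\theta'))z_t$. Put
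$$\Lambda_t=I+\sum_{j<t}D_j^\top D_j,\qquad S_t(\theta)=\sum_{j<t}D_j^\top\big(x_{j+1}-G(\theta)z_j-\mathbb Ew\big).$$
For $\zeta\in(0,1)$ and $\sigma=\operatorname{diam}\mathcal W$, replace (3.1) by
$$\Theta_t=\big\{\theta\in\Theta_0:\|S_t(\theta)\|^2_{\Lambda_t^{-1}}\le\sigma^2\log(\det\Lambda_t/\zeta^2)\big\}. \tag{5.7}$$
Also replace $p_w(r)$ by $r^2/2$ in (3.5).

Let $\tau$ be the first starting time of an episode at which $\theta^*\notin\Theta_t$. There is no guarantee from $\tau$ onwards, and in the regret we charge $\ell_{\max}$ for each such step.

**Theorem 15.** Under Assumptions 1–4, consider this version of the fixed-weight controller with $\gamma\ge C_0M(\theta^*)$. With probability at least $1-\zeta$ we have $\tau=\infty$, and the constraints hold at all times. Moreover,
$$\operatorname{Reg}_T(\theta^*)\le C\big(\gamma\sqrt T\log(T/\zeta)+\zeta T\big).$$
In particular, $\gamma=\log T$ and $\zeta=1/T$ give $O(\sqrt T\log^2T)$ regret for every $\theta^*$.

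*Proof.* We first use the method of mixtures, as in [23]. By Hoeffding's lemma,
$$\exp\big(\xi^\top S_t(\theta^*)/\sigma-\tfrac12\xi^\top(\Lambda_t-I)\xi\big)$$
is a supermartingale for each $\xi$. Its average over a standard Gaussian $\xi$ is
$$(\det\Lambda_t)^{-1/2}\exp\big(\|S_t(\theta^*)\|^2_{\Lambda_t^{-1}}/(2\sigma^2)\big).$$
By Ville's inequality this exceeds $1/\zeta$ at some time with probability at most $\zeta$. Hence $\Pr\{\tau<\infty\}\le\zeta$. Before $\tau$, Lemma 3 ensures that the constraints hold.

Proposition 9 and (5.4) do not use (2.3), so they remain valid with $p_w(r)=r^2/2$. Let $T'$ be the end of the last episode that begins before $\min\{T,\tau\}$. Summing over these episodes gives (5.3) with $L_T=0$ and an additional term $C\zeta T$. Taking $\epsilon=T^{-1/2}$ bounds (5.4) by $C\sqrt T\log T$.

It remains to bound the reward. For $t\le T'$ we have $\log\det\Lambda_t\le C\log T$. Since $S_t(\theta')-S_t(\theta)=(\Lambda_t-I)(\theta-\theta')$, any $\theta,\theta'\in\Theta_t$ satisfy $\|\theta-\theta'\|_{\Lambda_t}\le\beta$, where $\beta^2=C\log(T/\zeta)\ge1$.

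Let $y_i$ be the sum of $\operatorname{tr}(D_t\Lambda_{t_i}^{-1}D_t^\top)$ over episode $i$. Using $N_ir_i^2\le3$,
$$\sum_{t=t_i}^{t_{i+1}-1}b_t^2\le\min\{3,\beta^2y_i\}\le C\beta^2\log(1+y_i)\le C\beta^2\log\frac{\det\Lambda_{t_{i+1}}}{\det\Lambda_{t_i}} .$$
Summing over episodes and applying the Cauchy–Schwarz inequality gives $\sum_{t<T'}b_t\le C\sqrt T\log(T/\zeta)$. ∎

## 6 Examples and lower bounds

### 6.1 Optimality of the rate

Consider the scalar problem
$$x_{t+1}=\theta^*x_t+u_t+w_t,\qquad\ell=x^2+u^2,\qquad|x|\le1.1,\quad|u|\le2,$$
with $x_0=0$, $\Theta_0=[0.95,1.05]$ and $\mathcal W=[-1,1]$. Assumption 4 holds with $\mathcal X_f=[-1.1,1.1]$, $u_f(x)=-x$ and $\eta=0.02$.

Let $\nu$ be any symmetric law on $\mathcal W$ with $\pi_0=\nu([0.6,0.9])>0$. In this example we also allow the bound $\mathcal W$ not to be tight.

**Theorem 16.** Let $\theta^*\in[0.95,1.05)$. Suppose that $0\le\epsilon_t\le\min\{1.05-\theta^*,0.05\}$ and $\nu\{|w|>1-1.1\epsilon_t\}\le1/(2t)$ for $t\ge1$. Then every safe controller satisfies
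$$\operatorname{Reg}_T(\theta^*)\ge\frac{\pi_0}{16}\sum_{t=1}^{T-1}\epsilon_t .$$
In particular, with constants depending on $\theta^*$ and $\nu$, the regret is at least:

- $c\log T$ for the uniform law;
- $cT^{1-1/\alpha}$ for the density $\frac\alpha2(1-|w|)^{\alpha-1}$ with $\alpha>1$;
- $cT$ if the support of $\nu$ lies in $(-1,1)$.

*Proof.* Write $\theta=\theta^*$ and $m_t=\theta x_t+u_t$. Safety requires $|m_t|\le0.1$. Define $U_T=0$ and
$$\bar U_t(m)=\mathbb EU_{t+1}(m+w),\qquad Q_t(x,m)=x^2+(m-\theta x)^2+\bar U_t(m),\qquad U_t(x)=\min_{|m|\le0.1}Q_t(x,m).$$
The minimizing controller satisfies the constraints, so $J_T^*\le U_0(0)$. Hence
$$\operatorname{Reg}_T\ge\sum_{t<T}\mathbb E\big[Q_t(x_t,m_t)-U_t(x_t)\big], \tag{6.1}$$
and each bracket is non-negative.

By induction, $U_t$ is even and convex. The function $U_t(x)-(1+\theta^2)x^2$ is a minimum of affine functions, so it is concave. The same properties hold for $\bar U_t$. Its slope on $[-0.1,0.1]$ is therefore at most $0.2(1+\theta^2)$. For $x\ge1/2$, the slope of $Q_t(x,\cdot)$ on this interval is at most
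$$2(0.1-0.475)+0.2(1+1.05^2)<-1/4 .$$
Thus the bracket in (6.1) is at least $(0.1-m_t)/4$ whenever $x_t\ge1/2$.

Consider the event that $|w_j|\le1-1.1\epsilon_t$ for all $j\le t-2$, and $w_{t-1}\in[0.6,0.9]$. It has probability at least $\pi_0/2$, and on it $x_t\ge1/2$.

On this event, the same history is produced by the parameter $\theta+\epsilon_t\in\Theta_0$ with disturbances $w_j-\epsilon_tx_j\in\mathcal W$. Safety for that parameter requires $m_t+\epsilon_tx_t\le0.1$. The bracket is then at least $\epsilon_t/8$, which proves the bound.

For the stated densities $\nu\{|w|>1-s\}=s^\alpha$, so we may take $\epsilon_t=ct^{-1/\alpha}$. In the last case $\epsilon_t$ may be taken constant. ∎

Theorem 12 is therefore sharp for $\alpha=1$, and sharp up to the factor $(\log T)^{1/\alpha}$ for $\alpha>1$. Comparison with Theorem 15 shows that, for $\alpha>2$, requiring the constraints to hold with certainty increases the regret by a power of $T$.

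### 6.2 Dependence on the system

Consider the system with two states and two inputs
$$x^1_{t+1}=u^1_t+w^1_t,\qquad x^2_{t+1}=x^1_t-\theta^*u^2_t+w^2_t,\qquad\ell=-u^1+|u^2| .$$
Let $w_t$ be uniform on $[-1,1]^2$, $x_0=0$ and $\Theta_0=[0,\frac12]$. The constraints are
$$|x^1|\le3,\qquad-4\le x^2\le2,\qquad|u^1|\le2,\qquad|u^2|\le1 .$$
Assumption 4 holds with $\mathcal X_f=[-2.5,0.5]\times[-4,2]$, $u_f=(-1,0)$ and $\eta=1/4$. Theorem 12 gives $O(\log T)$ regret at each $\theta^*$.

**Theorem 17.** For $T\ge4$, every safe controller for this system has
$$\sup_{\theta\in\Theta_0}\operatorname{Reg}_T(\theta)\ge\sqrt T/2 .$$

*Proof.* If the history is consistent with $\theta\in\Theta_0$, safety requires $u_t^1\le\theta$. Otherwise the disturbances $w_t^1=w_{t+1}^2=1$ force $x^2_{t+2}>2$.

For $\theta^*=0$ the zero input is feasible, so $J_T^*(0)\le0$. Since $u_t^1\le0$,
$$\operatorname{Reg}_T(0)\ge\mathbb E_0\sum_{t<T}|u_t^2| .$$

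For $\theta^*=\epsilon:=T^{-1/2}$, the controller $u^1=\epsilon$, $u^2=\max\{x^1-1,0\}/\epsilon$ satisfies the constraints and has $\mathbb E|u_t^2|\le\epsilon/4$. Hence $J_T^*(\epsilon)\le-3\epsilon T/4$.

Let $\pi$ be the probability, under $\theta^*=\epsilon$, that the data exclude $\theta=0$ by time $T$. The stage cost of a safe controller is non-negative until this happens, and at least $-\epsilon$ afterwards. Thus
$$\operatorname{Reg}_T(\epsilon)\ge\epsilon T(3/4-\pi).$$

The transition laws of the two systems differ by $\epsilon|u_t^2|/2$ in total variation, and the data never exclude $0$ when $\theta^*=0$. Coupling the systems until their trajectories first differ gives
$$\pi\le\frac\epsilon2\,\mathbb E_0\sum_{t<T}|u_t^2|\le\frac\epsilon2\operatorname{Reg}_T(0).$$
If $\operatorname{Reg}_T(0)\le\sqrt T/2$, then $\pi\le1/4$, and so $\operatorname{Reg}_T(\epsilon)\ge\sqrt T/2$. ∎

In this example safety depends on an input that the optimal controller uses only with probability $\theta^*/2$. This is the situation in which the ratio in (2.6) is large.

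## 7 Conclusions

We have shown that a linear system can be learned under hard constraints at a total cost that grows only logarithmically with time, provided that the disturbance has a known density bounded away from zero on its convex support. The comparison is with the best constrained controller that knows the model, and the constraints are never violated. The controller rewards the width of the predicted uncertainty and needs no persistent excitation condition. The rate is optimal, and neither the tight disturbance bound nor the dependence of the constant on the system can be removed.

It remains open whether the same rate can be obtained with convex online optimization problems of moderate size, whether knowledge of the disturbance distribution can be dispensed with for quadratic costs, and what is achievable with noisy state measurements.

## References

[1] X. Lu, M. Cannon and D. Koksal-Rivet. Robust adaptive model predictive control: Performance and parameter estimation. *Int. J. Robust Nonlinear Control*, 31:8703–8724, 2021. arXiv:1911.00865.

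[2] M. Tanaskovic, L. Fagiano, R. Smith and M. Morari. Adaptive receding horizon control for constrained MIMO systems. *Automatica*, 50, 2014.

[3] M. Lorenzen, M. Cannon and F. Allgöwer. Robust MPC with recursive model update. *Automatica*, 103, 2019.

[4] X. Lu and M. Cannon. Robust adaptive model predictive control with persistent excitation conditions. *Automatica*, 152, 2023.

[5] A. Parsi, A. Iannelli and R. S. Smith. Active exploration in adaptive model predictive control. *IEEE Conference on Decision and Control*, 2020.

[6] E.-W. Bai, H. Cho and R. Tempo. Convergence properties of the membership set. *Automatica*, 34, 1998.

[7] Y. Li, J. Yu, L. Conger, T. Kargin and A. Wierman. Learning the uncertainty sets of linear control systems via set membership: A non-asymptotic analysis. *ICML*, 2024.

[8] X. Zeng, J. Liu and N. Ozay. System identification under bounded noise: Optimal rates beyond least squares. *IEEE Control Systems Letters*, 2025.

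[9] H. Xu and Y. Li. Set membership estimation for stochastic linear contextual bandits. arXiv:2606.20022, 2026.

[10] M. Simchowitz and D. Foster. Naive exploration is optimal for online LQR. *ICML*, 2020.

[11] S. Dean, S. Tu, N. Matni and B. Recht. Safely learning to control the constrained linear quadratic regulator. *American Control Conference*, 2019.

[12] Y. Li, S. Das, J. Shamma and N. Li. Safe adaptive learning-based control for constrained linear quadratic regulators with regret guarantees. arXiv:2111.00411, 2021.

[13] D. Tranos and A. Proutiere. Sub-linear regret in adaptive model predictive control. arXiv:2310.04842, 2023.

[14] B. Schiffer and L. Janson. Foundations of safe online reinforcement learning in the linear quadratic regulator: $\sqrt T$-regret. arXiv:2504.18657, 2025.

[15] S. Hutchinson, N. Jiang and M. Alizadeh. Rate-optimal regret for the safe learning-based control of the constrained linear quadratic regulator. arXiv:2604.22158, 2026.

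[16] V. Saligrama. When can safe controllers adapt? Information before commitment. arXiv:2607.16895, 2026.

[17] A. Pacchiano, M. Ghavamzadeh, P. Bartlett and H. Jiang. Stochastic bandits with linear constraints. arXiv:2006.10185, 2020.

[18] T. Liu, R. Zhou, D. Kalathil, P. R. Kumar and C. Tian. Learning policies with zero or bounded constraint violation for constrained MDPs. arXiv:2106.02684, 2021.

[19] H.-N. Nguyen, P.-O. Gutman, S. Olaru and M. Hovd. Implicit improved vertex control for uncertain, time-varying linear discrete-time systems with state and control constraints. *Automatica*, 49, 2013.

[20] P. O. M. Scokaert and D. Q. Mayne. Min-max feedback model predictive control for constrained linear systems. *IEEE Trans. Automatic Control*, 43, 1998.

[21] O. Hernández-Lerma and J. B. Lasserre. *Discrete-Time Markov Control Processes*. Springer, 1996.

[22] D. P. Bertsekas and S. E. Shreve. *Stochastic Optimal Control: The Discrete-Time Case*. Academic Press, 1978.

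[23] Y. Abbasi-Yadkori, D. Pál and C. Szepesvári. Improved algorithms for linear stochastic bandits. *NeurIPS*, 2011.
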